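\documentclass{article}

\usepackage{amsmath,amssymb}

\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\it Proof}\,:]}{\hfill{$q.e.d$}\endtrivlist}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Stable partitions with curved interfaces in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of $\R^n$ into $q$ cells is stable if it minimizes the Gaussian perimeter to second order when the Gaussian measures of the cells are fixed. Milman and Neeman proved that the interfaces of such a partition are flat if $q\leq n+1$. Milman has asked whether this remains true for $q\geq n+2$. We show that the answer is negative in every dimension $n\geq 2$, even for global minimizers. In $\R^3$, no minimizer with six or more cells is flat. In $\R^n$, $n\geq4$, no minimizer with $q\geq n+3$ cells is flat, except possibly for a null set of prescribed measures. In the plane we obtain non-flat minimizers for each $q\geq 8$, and a non-flat stable partition with four cells, which is the least possible number.
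\end{abstract}

\section{Introduction}

Consider a foam that fills Euclidean space, and suppose that both the volume of its cells and the area of its films are measured with the density
$$\varphi(x)=(2\pi)^{-n/2}e^{-|x|^2/2}.$$
Let $\gamma=\varphi\,dx$. If $\Omega_1,\ldots,\Omega_q$ are the cells and $\Sigma_{ij}$ is the interface between $\Omega_i$ and $\Omega_j$, the energy of the configuration is
$$P(\Omega)=\sum_{i<j}A_{ij},\hspace*{1cm}A_{ij}=\int_{\Sigma_{ij}}\varphi\ d\HH^{n-1}.$$
The measures $v_i=\gamma(\Omega_i)>0$ are prescribed. In equilibrium, the mean curvature of each interface obeys an equation of Young--Laplace type,
\begin{equation}\label{laplace}
H_{ij}=\langle x,N_{ij}\rangle+\lambda_i-\lambda_j,
\end{equation}
where $N_{ij}$ is the unit normal and $\lambda_i$ is the pressure of the $i$-th cell. Every hyperplane solves an equation of this form. We call a partition \emph{flat} if each connected component of each interface lies in a hyperplane.

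For $q=2$ the minimizers are half-spaces \cite{bo,st}. Milman and Neeman \cite{mn1} solved the problem for $q\leq n+1$: the minimizers are the Voronoi partitions of $q$ equidistant points. A central step of their proof is that a stable regular partition is flat if $q\leq n+1$, and also, for any $q$, if it is invariant under the translations along some line. Conversely, Milman and Xu \cite{mx} showed that flat regular stationary partitions are stable. The analogous problems for at most $n+1$ bubbles in Euclidean space and in the sphere have recently been solved; see \cite{mn2,mn3,wa,su,lg}.

Much less is known when there are more cells. In Euclidean three-space, computer simulations suggest that a minimizing cluster of six bubbles need not have spherical interfaces (see \cite[Section 3]{mi}). Gaussian space could well behave differently, because it has flat stable partitions with any number of cells and any prescribed measures. Among the open problems of his survey \cite[Section 9]{mi}, Milman poses the following one, and notes that it is open even for $n=2$.

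\begin{quote}\emph{Problem.} Let $\Omega$ be a stable partition of Gaussian $n$-space with $q\geq n+2$ cells and with no product structure. Must $\Omega$ be flat?
\end{quote}

The purpose of this paper is to show that the answer is ``No'' for every $n\geq2$. We prove the following facts.
\begin{enumerate}
\item If $n=3$ and $q\geq6$, no minimizer is flat. If $n\geq 4$ and $q\geq n+3$, the same holds for all $(v_1,\dots,v_q)$ outside a closed null set (Theorem \ref{t-main}).
\item If $n=2$, there are non-flat minimizers for every $q\geq 8$. Moreover, no minimizer with equal measures is flat when $q$ is large (Theorems \ref{t-small} and \ref{t-equal}).
\item If $n=2$, there is a non-flat stable partition with $q=n+2=4$ (Theorem \ref{t-stable}).
\end{enumerate}
We do not decide the borderline case $q=n+2$ when $n\geq 3$.

One step of our approach has a parallel in the work of L\'opez on rotating drops \cite{lo}. There, balancing formulae obtained from constant vector fields are used to rule out configurations without solving the Laplace equation. In our setting, the balancing formula converts the perimeter of a flat partition into a sum of first moments of its cells. This sum is the value of a transport problem, and so it can be compared with the perimeter of other partitions.

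In Section \ref{s-pre} we recall the regularity theory and the second variation, and we describe flat minimizers. Section \ref{s-int} contains the integral formulae. They are applied to the plane in Section \ref{s-plane} and to higher dimensions in Section \ref{s-high}. Finally, Section \ref{s-stab} is devoted to the partition with four cells.

\section{Preliminaries}\label{s-pre}

A $q$-partition $\Omega$ consists of $q$ disjoint Borel sets of finite Gaussian perimeter that cover $\R^n$ up to a null set. The cells need not be connected. The interface $\Sigma_{ij}$ is the intersection of the reduced boundaries of $\Omega_i$ and $\Omega_j$, and $N_{ij}$ points from $\Omega_i$ to $\Omega_j$. We write $\sigma_{ij}=dN_{ij}$ for the second fundamental form and $H_{ij}$ for its trace. A \emph{minimizer} has least perimeter among the partitions with the same vector of measures $v$. This vector always belongs to the open simplex $\Delta=\{v_i>0,\ \sum v_i=1\}$.

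\begin{definition}
A partition is regular if its cells are open and $\Sigma=\bigcup\partial\Omega_i$ is a disjoint union $\Sigma^1\cup\Sigma^2\cup\Sigma^3\cup\Sigma^4$ with the following properties. Near a point of $\Sigma^m$, $m\leq3$, exactly $m+1$ cells are present, and the partition is diffeomorphic to the Voronoi partition of $m+1$ equidistant points near their centre. The diffeomorphism is smooth for $m\leq2$ and $C^{1}$ for $m=3$. The set $\Sigma^4$ is closed, has Hausdorff dimension at most $n-4$, and is empty if $n\leq3$.

A regular partition is stationary if (\ref{laplace}) holds and $N_{ij}+N_{jk}+N_{ki}=0$ along $\Sigma^2$.
\end{definition}

We put $S=\Sigma^3\cup\Sigma^4$. The normal component of a variation is a family of functions $f_{ij}=-f_{ji}$ on the interfaces, with $f_{ij}+f_{jk}+f_{ki}=0$ along $\Sigma^2$. Such a family is called \emph{admissible}. It \emph{preserves the measures} if $\sum_j\int_{\Sigma_{ij}}f_{ij}\varphi=0$ for each $i$. The second variation is
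\begin{equation}\label{second}
Q(f)=\sum_{i<j}\bigg(\int_{\Sigma_{ij}}\Big(|\nabla f_{ij}|^2-(|\sigma_{ij}|^2+1)f_{ij}^2\Big)\varphi-\int_{\partial\Sigma_{ij}}\beta_{ij}f_{ij}^2\,\varphi\bigg).
\end{equation}
Here $\partial\Sigma_{ij}$ is the part of the boundary that lies in $\Sigma^2$. If $k$ is the third cell at a point of $\partial\Sigma_{ij}$ and $\nu$ denotes the conormal of each interface, then
$$\beta_{ij}=\frac{\sigma_{ik}(\nu,\nu)+\sigma_{jk}(\nu,\nu)}{\sqrt3}.$$

\begin{definition}
A stationary regular partition is stable if $Q(f)\geq0$ for every admissible Lipschitz $f$ that preserves the measures and has compact support in $\R^n\setminus S$.
\end{definition}

We use the following facts from \cite{mn1}; see also \cite{mi}. The regularity statement rests on \cite{ta,ces}.
\begin{enumerate}
\item[(A)] For all $n,q\geq2$ and $v\in\Delta$ there is a minimizer. After a modification by null sets, every minimizer is regular, stationary and stable.
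\item[(B)] For a minimizer there are Lipschitz functions $0\leq\chi_l\leq1$, with compact support in $\R^n\setminus S$, such that $\chi_l\to1$ almost everywhere on $\Sigma^1$ and $\int_{\Sigma^1}|\nabla\chi_l|^2\varphi\to0$.
\item[(C)] A minimizer that is invariant under the translations along a line is flat.
\end{enumerate}

\begin{remark}
By (A) and (C), every non-flat minimizer is a stable partition with no product structure. It therefore answers the Problem.
\end{remark}

Let $z=(z_1,\dots,z_q)$ be distinct points of $\R^n$, which we call \emph{labels}. Given $b\in\R^q$, put $h_i(x)=\langle z_i,x\rangle+b_i$. We denote by $V(z,b)$ the partition whose cells are
$$V_i=\{x\in\R^n;\ h_i(x)>h_j(x)\mbox{ for all }j\neq i\}.$$
The \emph{rank} of $z$ is the dimension of its affine hull.

Suppose that no cell is empty, and let $J(x)$ be the set of indices at which $\max_i h_i(x)$ is attained. The polytopes ${\rm conv}\{z_i;\ i\in J(x)\}$ form a polyhedral subdivision of the convex hull of the labels, the \emph{dual subdivision}. Its vertices are all the $z_i$. A face of dimension $m$ corresponds to a relatively open polyhedron of dimension $n-m$, along which exactly the cells labelled by the vertices of that face meet.

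The next lemma follows the ideas of \cite{mn1}. We give the proof because we need it for every $q$.

\begin{lemma}\label{l-flat}
A flat minimizer coincides, up to null sets, with a partition $V(z,b)$. In the dual subdivision, all edges have length $1$, all $2$-faces are triangles and all $3$-faces are tetrahedra.
\end{lemma}

\begin{proof}
We first show that the cells are connected. Otherwise, we split one cell into one of its components and the rest, obtaining $q+1$ open sets. Assign a real number to each of these sets, and let $a$ be the jump of the resulting function across $\Sigma^1$. Then $a$ is admissible and locally constant. Since $\R^n\setminus(\Sigma^2\cup S)$ is connected, the fields $a$ form a space of dimension $q$.

Preserving the measures imposes only $q-1$ linear conditions. Hence there is $a_l$, with $\int a_l^2\varphi=1$, such that $\chi_la_l$ preserves the measures. The $a_l$ are uniformly bounded, and $\sigma_{ij}=\beta_{ij}=0$. Therefore
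$$Q(\chi_la_l)=\int_{\Sigma^1}a_l^2\big(|\nabla\chi_l|^2-\chi_l^2\big)\varphi\longrightarrow-1,$$
which contradicts stability.

Near a point of $\Sigma_{ij}$, let $\ell_{ij}$ be the affine function that vanishes on $\Sigma_{ij}$ and has gradient $N_{ij}$. Near a point of $\Sigma^2$ we have $\ell_{ij}+\ell_{jk}+\ell_{ki}=0$. Thus each point of $\R^n\setminus S$ has a neighbourhood with a convex function $u$ that is affine on each cell and whose affine pieces differ by the $\ell_{ij}$. This function is unique up to the addition of an affine function. The set $S$ is closed and $\HH^{n-2}(S)=0$, so $\R^n\setminus S$ is simply connected and $u$ can be defined on all of it. As the cells are connected, $u$ agrees on $\Omega_i$ with one affine function $h_i=\langle z_i,\cdot\rangle+b_i$.

Almost every segment misses $S$, and $u$ is convex along such a segment. It follows that $h_i\geq h_j$ on $\Omega_i$, that is, $u=\max_ih_i$. The interior of the convex set $\{\max_jh_j=h_i\}$ contains no point of $\Sigma^1$, so it meets only one cell. Hence the $h_i$ are distinct and $\Omega=V(z,b)$ up to null sets. The $z_i$ are distinct because no cell is empty. On a non-empty interface, $z_j-z_i=N_{ij}$, so the edges have length $1$.

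A $2$-face corresponds to a set of positive $\HH^{n-2}$ measure. This set has a point outside $S$, where at most three cells meet. In the same way, a $3$-face corresponds to a set with a point outside $\Sigma^4$, where at most four cells meet.
\end{proof}

\begin{remark}\label{r-lattice}
If the rank is $1$, the labels are consecutive points at distance $1$ on a line. If the rank is $2$, they are the vertices of an edge-to-edge tiling of a convex polygon by unit equilateral triangles. In both cases they belong to a triangular lattice of side $1$.
\end{remark}

\section{Integral formulae for flat partitions}\label{s-int}

Since $\nabla\varphi=-x\varphi$, the divergence theorem gives the balancing formula
\begin{equation}\label{balance}
\int_{\Omega_i}x\ d\gamma=-\sum_{j\neq i}\int_{\Sigma_{ij}}N_{ij}\,\varphi .
\end{equation}
For labels $z$ and $v\in\Delta$ we define
\begin{equation}\label{defM}
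M(z,v)=\inf_{b\in\R^q}\bigg(\int_{\R^n}\max_i\big(\langle z_i,x\rangle+b_i\big)\,d\gamma-\sum_ib_iv_i\bigg).
\end{equation}
The next result combines (\ref{balance}) with the classical duality for transport onto a finite set \cite{aha}.

\begin{theorem}\label{t-flux}
Let $z$ be distinct labels and let $v\in\Delta$.
\begin{enumerate}
\item Every Borel partition $U$ with measures $v$ satisfies
\begin{equation}\label{lower}
\sum_i\int_{U_i}\langle z_i,x\rangle\,d\gamma\leq M(z,v).
\end{equation}
\item There is $b$ such that $V(z,b)$ has measures $v$. For any such $b$, the interfaces of $V(z,b)$ satisfy
\begin{equation}\label{flux}
\sum_{i<j}|z_i-z_j|\,A_{ij}=M(z,v).
\end{equation}
\end{enumerate}
In particular, a flat minimizer with labels $z$ has perimeter $M(z,v)$.
\end{theorem}

\begin{proof}
Let $F(b)$ be the expression minimized in (\ref{defM}). For every $b$,
$$\sum_i\int_{U_i}\langle z_i,x\rangle\,d\gamma=\sum_i\int_{U_i}h_i\,d\gamma-\sum_ib_iv_i\leq F(b),$$
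with equality if $U=V(z,b)$. This proves (\ref{lower}), and shows that it is an equality for any $V(z,b)$ with measures $v$.

The function $F$ does not change when the same constant is added to all the $b_i$, and
$$F(b)\geq\max_ib_i-\sum_ib_iv_i\geq(\min_i v_i)(\max_i b_i-\min_i b_i).$$
So $F$ attains its minimum. As $\partial F/\partial b_i=\gamma(V_i)-v_i$, the partition $V(z,b)$ has measures $v$ at a minimum point.

Finally, in $V(z,b)$ we have $N_{ij}=(z_j-z_i)/|z_j-z_i|$. We take the scalar product of (\ref{balance}) with $z_i$ and sum over $i$, obtaining
$$\sum_i\int_{V_i}\langle z_i,x\rangle\,d\gamma=\sum_{i<j}\langle z_j-z_i,N_{ij}\rangle A_{ij}=\sum_{i<j}|z_i-z_j|A_{ij}.$$
\end{proof}

We shall use the Sudakov--Fernique inequality with shifts, due to Vitale \cite{vi}. Let $X$ and $Y$ be centred Gaussian vectors in $\R^q$ with $E(X_i-X_j)^2\leq E(Y_i-Y_j)^2$ for all $i,j$. Then $E\max_i(X_i+b_i)\leq E\max_i(Y_i+b_i)$ for every $b\in\R^q$.

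\begin{corollary}\label{c-fold}
Let $\Omega$ be a flat minimizer with labels $z$ and measures $v$. Suppose that $z'_1,\dots,z'_q\in\R^n$ satisfy
$$1\leq|z_i'-z_j'|\leq|z_i-z_j|\hspace*{1cm}\mbox{for all }i\neq j.$$
Then $z'$ are the labels of a flat minimizer with measures $v$.
\end{corollary}

\begin{proof}
Choose $\Omega'=V(z',b')$ with measures $v$. Vitale's inequality, applied to $X_i=\langle z_i',x\rangle$ and $Y_i=\langle z_i,x\rangle$, gives $M(z',v)\leq M(z,v)$. By (\ref{flux}),
$$P(\Omega')\leq\sum_{i<j}|z_i'-z_j'|A'_{ij}=M(z',v)\leq M(z,v)=P(\Omega).$$
Thus $\Omega'$ is a minimizer and equality holds throughout. In particular $|z_i'-z_j'|=1$ on each non-empty interface. So $z'$ are, up to a translation, the labels that Lemma \ref{l-flat} assigns to $\Omega'$.
\end{proof}

\section{Estimates of planar configurations}\label{s-plane}

In this section $n=2$. We bound the perimeter of a flat minimizer from below, and then we exhibit a better competitor. The first case is that of one large cell and several small ones.

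\begin{theorem}\label{t-small}
Let $q\geq8$ and $v=(\epsilon,\dots,\epsilon,1-(q-1)\epsilon)$. If $\epsilon>0$ is small enough, no minimizer in the plane with measures $v$ is flat.
\end{theorem}

\begin{proof}
Put $k=q-1\geq7$ and define $t$ by $\gamma(\{x_1>t\})=k\epsilon$. As $\epsilon\to0$ we have $t\sim\sqrt{2\log(1/\epsilon)}$, and a half-plane of measure $(1+o(1))\epsilon$ has Gaussian perimeter $(1+o(1))\epsilon t$.

Let $e_1,\dots,e_k$ be equally spaced unit vectors. Choose successively half-planes $D_i=\{\langle x,e_i\rangle>t_i\}$ so that $D_i\setminus(D_1\cup\dots\cup D_{i-1})$ has measure $\epsilon$, and take these differences as the small cells. Since $\gamma(D_i)\leq k\epsilon$, we have $t_i\geq t$. For $i\neq j$, the set $D_i\cap D_j$ lies in a half-plane at distance $t/\cos(\pi/k)$ from the origin, so its measure is $o(\epsilon)$. Hence $\gamma(D_i)=(1+o(1))\epsilon$, and a minimizer satisfies
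\begin{equation}\label{up}
P(\Omega)\leq(k+o(1))\,\epsilon t.
\end{equation}

Assume that $\Omega$ is flat. We translate its labels so that $z_q=0$, which does not change the partition. A point of the triangular lattice has six neighbours at distance $1$, and all other lattice points are at distance at least $\sqrt3$. By Remark \ref{r-lattice},
$$\sum_{i=1}^k|z_i|\geq k-1+\sqrt3.$$
Each half-plane $\{\langle x,z_i\rangle>t|z_i|\}$ has measure $k\epsilon$. We can therefore choose disjoint sets $U_1,\dots,U_k$ of measure $\epsilon$, each one in the corresponding half-plane. Let $U_q$ be the rest of the plane. Theorem \ref{t-flux} gives
$$P(\Omega)=M(z,v)\geq\epsilon t\sum_{i=1}^k|z_i|\geq(k-1+\sqrt3)\,\epsilon t.$$
This contradicts (\ref{up}) for small $\epsilon$.
\end{proof}

For many cells of equal measure, a natural competitor looks locally like a regular honeycomb, with a mesh that grows with the distance to the origin. We show that flat partitions cannot match it.

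\begin{theorem}\label{t-equal}
There is $q_0$ such that, for $q\geq q_0$, no minimizer in the plane with $q$ cells of equal measure is flat.
\end{theorem}

\begin{proof}
Let $P_q$ be the least perimeter and put $c_0=12^{1/4}\int_{\R^2}\varphi^{3/2}dx$. We claim that
\begin{equation}\label{honey}
\limsup_{q\to\infty}P_q/\sqrt q\leq c_0 .
\end{equation}
Fix $\delta>0$. Take finitely many disjoint squares $R$, with sides parallel to the axes and total measure at least $1-\delta$. On each one, a product of two monotone maps carries the normalized Lebesgue measure to the normalized Gaussian measure. We take the squares so small that these maps have Lipschitz constant at most $1+\delta$ and $\max_R\varphi\leq(1+\delta)\min_R\varphi$.

In $R$ we consider the regular hexagonal tiling with cells of area $\alpha=|R|/(q\gamma(R))$, and we keep the hexagons contained in $R$. Their images have Gaussian measure $1/q$. The tiling has length $12^{1/4}\alpha^{-1/2}$ per unit area. Thus all these cells together have perimeter at most $(1+O(\delta))c_0\sqrt q+o(\sqrt q)$.

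For large $q$, the remaining set has measure $m/q$, where $m\leq2\delta q$ is an integer. We cut it by at most $\lceil\sqrt m\,\rceil$ vertical lines, and then by at most $\lceil\sqrt m\,\rceil$ horizontal segments across each strip, into $m$ parts of measure $1/q$. This adds at most $2\lceil\sqrt m\,\rceil$ to the perimeter. Letting $q\to\infty$ and then $\delta\to0$, we obtain (\ref{honey}).

Suppose now that there are flat minimizers for a sequence $q\to\infty$. Let $u_q=q^{-1/2}\max_ih_i$. We subtract an affine function so that $u_q\geq0=u_q(0)$. The edges of the dual subdivision have length $1$, so the measure $\Delta u_q$ is $q^{-1/2}$ times the length measure on $\Sigma$. Hence
$$\int\varphi\ d(\Delta u_q)=P_q/\sqrt q .$$
The convex functions $u_q$ have locally bounded Laplacian mass, and by the normalization they are locally bounded. A subsequence converges locally uniformly to a convex function $u$, with $\nabla u_q\to\nabla u$ almost everywhere. By (\ref{honey}), $\int\varphi\,d(\Delta u)\leq c_0$.

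The image of $\gamma$ under $\nabla u_q$ gives mass at most $1/q$ to each point of a triangular lattice whose fundamental domain has area $\sqrt3/(2q)$. In the limit, the image of $\gamma$ under $\nabla u$ is at most $2/\sqrt3$ times the Lebesgue measure. So $|\partial u(B)|\geq\frac{\sqrt3}{2}\gamma(B)$ for every Borel set $B$.

The absolutely continuous part of the measure $B\mapsto|\partial u(B)|$ has density $\det D^2u$, where $D^2u$ is the pointwise Hessian \cite{mc}. Thus $\det D^2u\geq\psi^2$ almost everywhere, with $\psi=(\sqrt3\varphi/2)^{1/2}$. It follows that
$$c_0\geq\int\varphi\,d(\Delta u)\geq\int\varphi\ {\rm tr}\,D^2u\ dx\geq2\int\varphi\sqrt{\det D^2u}\ dx\geq2\int\varphi\psi\,dx=c_0 .$$
All these inequalities are equalities. Therefore $\Delta u$ has no singular part, and neither has the distributional Hessian, which is positive semidefinite. Moreover $D^2u=\psi\,{\rm Id}$. In the sense of distributions we then have $\partial_2\psi=\partial_2\partial_{11}u=\partial_1\partial_{12}u=0$, which is false.
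\end{proof}

\section{Minimizers in dimension three and higher}\label{s-high}

From dimension three onwards, regular simplices do not tile space, and planar configurations of labels have room to be folded. We take these two facts in turn.

\begin{lemma}\label{l-simplex}
A triangulation of a convex polytope of dimension $r\geq3$ by regular simplices has at most $r+2$ vertices.
\end{lemma}

\begin{proof}
The dihedral angle of the regular simplex is $\theta=\arccos(1/r)\in(\pi/3,\pi/2)$. It is not $2\pi/5$, whose cosine is irrational. So $2\pi/\theta$ is not an integer, and every $(r-2)$-face of the triangulation lies in the boundary of the polytope. By convexity, and because $3\theta>\pi$, such a face belongs to at most two simplices.

Any two facets of a simplex share an $(r-2)$-face. Hence no simplex is adjacent to two others along facets. Since the simplices are connected through their facets, there are at most two of them.
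\end{proof}

The idea of deforming a minimizer towards higher rank appears, for bubbles in the sphere, in \cite{mn3}. Here Corollary \ref{c-fold} allows us to do so with no information on the new interfaces.

\begin{lemma}\label{l-rank}
Let $n\geq3$ and $q\geq6$. The labels of a flat minimizer have rank at least $4$.
\end{lemma}

\begin{proof}
We exclude the ranks $3$, $2$ and $1$, in this order.
\begin{enumerate}
\item Rank $3$. By Lemma \ref{l-flat}, the dual subdivision is a triangulation by regular tetrahedra. Lemma \ref{l-simplex} gives $q\leq5$, a contradiction.

\item Rank $2$. The labels lie in a triangular lattice. Some line $L$ of the triangular tiling has labels strictly on both sides. Otherwise the labels would lie on two consecutive lines in each of the three directions, and there would be at most three of them. The line $L$ crosses the interior of the convex hull, so it contains an edge of the subdivision.

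Since $n\geq3$, we can rotate the labels on one side of $L$ about $L$, out of their plane, by a small angle. The new labels $z'$ have rank $3$. The distances within each closed half-plane do not change. Two labels strictly on opposite sides of $L$ were at distance at least $\sqrt3$. Their distance decreases, but it remains greater than $1$. By Corollary \ref{c-fold}, $z'$ are the labels of a flat minimizer, which contradicts the first case.

\item Rank $1$. We fix a label that is not an endpoint, and rotate about it the labels on one side by a small angle. Corollary \ref{c-fold} applies as before. It gives a flat minimizer of rank $2$, which contradicts the second case.
\end{enumerate}
\end{proof}

\begin{theorem}\label{t-main}
Let $n\geq3$ and $q\geq n+3$.
\begin{enumerate}
\item If $n=3$, no minimizing $q$-partition is flat.
\item If $n\geq4$, there is a relatively closed set $Z\subset\Delta$ of Lebesgue measure zero such that no minimizing $q$-partition with measures in $\Delta\setminus Z$ is flat.
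\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{l-rank}. For the second one, let $V(z,b)$ be a flat minimizer, and let $r$ be the rank of $z$. Then $4\leq r\leq n$ and $q>r+2$. By Lemma \ref{l-simplex}, some face of the dual subdivision is not a simplex.

We claim that, for fixed $n$ and $q$, there are finitely many possibilities for $z$ up to isometries. We use Cauchy's rigidity theorem, which holds in every dimension $m\geq3$ \cite[Section 3.6]{al}: a combinatorial equivalence between two convex $m$-polytopes that is induced by an isometry on each facet is induced by an isometry.

The $3$-faces of the subdivision are unit regular tetrahedra. By induction on the dimension, each face is determined by its combinatorial type. Two adjacent $r$-faces lie on opposite sides of their common facet, so the position of one determines that of the other in the affine hull. Hence the labelled combinatorial type of the subdivision determines $z$ up to an isometry. There are finitely many such types, and the claim follows.

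A translation of the labels does not change $V(z,b)$, and an orthogonal map does not change the measures of its cells. So we may assume that $z$ belongs to a fixed finite list. A face that is not a simplex contains a minimal affinely dependent set of labels. Let
$$\sum\mu_iz_i=0,\hspace*{1cm}\sum\mu_i=0$$
be the corresponding relation. Up to a factor, there are finitely many such vectors $\mu$. At a point dual to that face, all the $h_i$ with $\mu_i\neq0$ take the same value. Therefore $\sum\mu_ib_i=0$.

Thus $b$ lies in one of finitely many hyperplanes of $\R^q/\R(1,\dots,1)$, a space of the same dimension $q-1$ as $\Delta$. For fixed $z$, the map $b\mapsto(\gamma(V_1),\dots,\gamma(V_q))$ is Lipschitz, so it takes these hyperplanes to null sets. If $b\to\infty$ in the quotient, then $\min_i\gamma(V_i)\to0$. Hence the images of the hyperplanes meet $\Delta$ in relatively closed sets. We let $Z$ be the union of these sets.
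\end{proof}

\begin{remark}
For $n\geq4$ the proof cannot dispense with $Z$. The labels $\pm E_i/\sqrt2$, where $E_1,\dots,E_n$ is an orthonormal basis, and $b=0$ give the $2n$ cones over the facets of a cube. This partition satisfies the conclusions of Lemmas \ref{l-flat} and \ref{l-rank}. We do not know whether it is a minimizer.
\end{remark}

\section{Stability}\label{s-stab}

The stable partitions found so far have at least $n+3$ cells. We now show that in the plane flatness already fails for $q=n+2$. We start from three sectors of angle $2\pi/3$ and insert a small curved triangle at their common vertex. Its Euclidean model is the Reuleaux triangle with three half-lines, which is a locally isoperimetric partition \cite{npt}. The Gaussian density tends to push a small cell away from the origin, and we have to prove that the junction holds it in place.

\begin{theorem}\label{t-stable}
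There is a stable regular $4$-partition of the Gaussian plane in which one cell is bounded by three arcs of positive curvature. In particular, it is neither flat nor a product.
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Put $N(\theta)=(\cos\theta,\sin\theta)$. For small $\epsilon\geq0$, let $y(\theta)$, $|\theta|\leq\pi/6$, solve
$$y'=\frac{N'}{k},\hspace*{1cm}k=1+\epsilon^2\langle y,N\rangle,\hspace*{1cm}y(0)=(d,0).$$
This arc is symmetric about the first axis, and it has normal $N$ and curvature $k$. We require $y(\pi/6)$ to lie on the half-line of direction $N(\pi/3)$.

For $\epsilon=0$ we have $y=(d-1,0)+N$, and the condition $\sqrt3\,y_1(\pi/6)=y_2(\pi/6)$ has the simple root $d=1-1/\sqrt3$. By the implicit function theorem, there is $d=d(\epsilon)$ such that $y(\pi/6)=aN(\pi/3)$, where $a\to1/\sqrt3$ as $\epsilon\to0$.

For $\epsilon>0$, the arc $x=\epsilon y$ has curvature
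$$k/\epsilon=\langle x,N\rangle+1/\epsilon.$$
Together with its rotations by $2\pi/3$ and $4\pi/3$, it bounds a convex cell. The half-lines
$$R_j=\{sN(\theta_j);\ s\geq\epsilon a\},\hspace*{1cm}\theta_j=\frac\pi3+\frac{2\pi j}{3},\hspace*{.5cm}j=0,1,2,$$
divide the exterior into three cells. At the vertex $\epsilon aN(\pi/3)$, the three curves leave in the directions $N(-\pi/3)$, $N(\pi/3)$ and $N(\pi)$. Thus the partition is regular and stationary, with pressure $1/\epsilon$ in the bounded cell and $0$ in the others.

\emph{Step 2: the second variation.} We parametrize the three arcs by their normal angle $\theta$. It ranges over a set $I\subset\R/2\pi\mathbb{Z}$ of length $\pi$, whose complement consists of the three gaps $(\theta_j-\pi/6,\theta_j+\pi/6)$.

Let $g$ be the outward normal component of a variation on the arcs, and let $f_j(s)$ be its component along $N'(\theta_j)$ on $R_j$. Put $g_j^\pm=g(\theta_j\pm\pi/6)$. Since $N'(\theta_j)=N(\theta_j+\pi/6)-N(\theta_j-\pi/6)$, admissibility means
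\begin{equation}\label{match}
f_j(\epsilon a)=g_j^+-g_j^-.
\end{equation}
The coefficient $\beta$ in (\ref{second}) is $k/(\sqrt3\epsilon)$ on the arcs and $-2k/(\sqrt3\epsilon)$ on the half-lines. On the arcs, $k=1+O(\epsilon^2)$ and $2\pi\varphi=1+O(\epsilon^2)$. Writing $dm=e^{-s^2/2}ds$, we obtain
\begin{equation}\label{split}
2\pi Q=\sum_j\int_{\epsilon a}^\infty(f_j'^2-f_j^2)\,dm+\frac{B(g)}{\epsilon}+O(\epsilon)\|g\|_{H^1(I)}^2,
\end{equation}
where
$$B(g)=\int_I(g'^2-g^2)\,d\theta+\frac1{\sqrt3}\sum_j\Big((g_j^+)^2+(g_j^-)^2-4g_j^+g_j^-\Big).$$

We extend $g$ continuously across each gap as a solution of $g''+g=0$. The integral of $g'^2-g^2$ over a gap is then exactly the corresponding term of the last sum, including the factor $1/\sqrt3$. Hence
$$B(g)=\int_0^{2\pi}(g'^2-g^2)\,d\theta.$$
As in Hurwitz's proof of the isoperimetric inequality, we write $g=c+\langle p,N\rangle+w$, where $c\in\R$, $p\in\R^2$ and $w$ has only Fourier modes of order at least $2$. Since $\int_IN\,d\theta=0$, we have
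$$\int_Ig\,d\theta=\pi c+\int_0^{2\pi}\Big(1_I-\frac12\Big)w\,d\theta .$$
Suppose that $\|g\|_{H^1(I)}\leq1$ and that the measure of the bounded cell is preserved. Then $\int_Ig\,d\theta=O(\epsilon^2)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{mean}
2\pi c^2\leq\int_0^{2\pi}w^2\,d\theta+O(\epsilon^2).
\end{equation}
Using $\int w'^2\geq4\int w^2$, we conclude that
\begin{equation}\label{coer}
B(g)=\int_0^{2\pi}(w'^2-w^2)\,d\theta-2\pi c^2\geq\frac12\int_0^{2\pi}w'^2\,d\theta-O(\epsilon^2).
\end{equation}

\emph{Step 3: conclusion.} We prove that, for small $\epsilon$, $Q\geq0$ on all admissible fields of the weighted space $H^1$ that preserve the measures. Assume, by way of contradiction, that there are such fields with $Q<0$ for a sequence $\epsilon\to0$.

Rotations about the origin preserve the perimeter and the measures. So the normal component of the rotation field preserves the measures and lies in the kernel of $Q$. On each $R_j$ it equals $s$. After subtracting a multiple of it and rescaling, we may suppose that
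\begin{equation}\label{norm}
\sum_j\int sf_j\,dm=0,\hspace*{1cm}\sum_j\int f_j^2\,dm+\|g\|_{H^1(I)}^2=1 .
\end{equation}
By (\ref{split}) and (\ref{coer}), the integrals $\int f_j'^2dm$ are bounded and $\int w'^2d\theta=O(\epsilon)$. By (\ref{mean}), $c\to0$. Along a subsequence, $g$ converges in $H^1$ to $\langle p,N\rangle$ for some $p\in\R^2$.

We extend each $f_j$ to $[0,\epsilon a]$ as a constant, which is bounded by (\ref{match}). The embedding $H^1(m)\subset L^2(m)$ is compact. Along a further subsequence, $f_j$ converges to a function $F_j$ weakly in $H^1(m)$, strongly in $L^2(m)$ and locally uniformly. From (\ref{split}), (\ref{coer}) and (\ref{match}) we get
\begin{equation}\label{limit}
\sum_j\int_0^\infty(F_j'^2-F_j^2)\,dm\leq0,\hspace*{1cm}F_j(0)=\langle p,N'(\theta_j)\rangle .
\end{equation}
The arcs contribute only $O(\epsilon)$ to the variation of the measures of the unbounded cells. Therefore the three integrals $\int F_j\,dm$ are equal.

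Let $F=(F_0+F_1+F_2)/3$ and $G_j=F_j-F$. Then $F(0)=0$ and $\int G_j\,dm=0$. The sum in (\ref{limit}) equals
$$3\int_0^\infty(F'^2-F^2)\,dm+\sum_j\int_0^\infty(G_j'^2-G_j^2)\,dm .$$
We expand the odd extension of $F$ and the even extensions of the $G_j$ in Hermite polynomials. This gives $\int F'^2dm\geq\int F^2dm$, with equality only for multiples of $s$, and $\int G_j'^2dm\geq2\int G_j^2dm$.

Consequently $G_j=0$ and $F$ is a multiple of $s$. The first condition in (\ref{norm}) gives $F=0$, and then (\ref{limit}) gives $p=0$. This contradicts the second condition in (\ref{norm}).
\end{proof}

We finish with some questions that our results leave open.
\begin{enumerate}
\item Is there a non-flat stable partition with $n+2$ cells when $n\geq3$? The natural candidate is the simplicial partition with a small cell inserted at its vertex.
\item Is every minimizer with $n+2$ cells flat? For $n=3$, this is the only number of cells not covered by \cite{mn1} or by Theorem \ref{t-main}.
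\item What is the least number of cells of a non-flat minimizer in the plane? By \cite{mn1} and Theorem \ref{t-small}, it lies between $4$ and $8$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{al} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer, Berlin, 2005.

\bibitem{aha} F. Aurenhammer, F. Hoffmann, B. Aronov, Minkowski-type theorems and least-squares clustering, Algorithmica 20 (1998), 61--76.

\bibitem{bo} C. Borell, The Brunn--Minkowski inequality in Gauss space, Invent. Math. 30 (1975), 207--216.

\bibitem{ces} M. Colombo, N. Edelen, L. Spolaor, The singular set of minimal surfaces near polyhedral cones, J. Differential Geom. 120 (2022), 411--503.

\bibitem{lo} R. L\'opez, Stationary rotating surfaces in Euclidean space, arXiv:0809.3818.

\bibitem{mc} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem{mi} E. Milman, Multi-bubble isoperimetric problems, Proceedings of the International Congress of Mathematicians 2026; arXiv:2510.07078.

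\bibitem{mn1} E. Milman, J. Neeman, The Gaussian double-bubble and multi-bubble conjectures, Ann. of Math. 195 (2022), 89--206.

\bibitem{mn2} E. Milman, J. Neeman, The structure of isoperimetric bubbles on $\R^n$ and $\mathbb{S}^n$, arXiv:2205.09102.

\bibitem{mn3} E. Milman, J. Neeman, Plateau bubbles and the quintuple bubble theorem on $\mathbb{S}^n$, arXiv:2307.08164.

\bibitem{mx} E. Milman, B. Xu, Standard bubbles (and other M\"obius-flat partitions) on model spaces are stable, arXiv:2504.11185.

\bibitem{npt} M. Novaga, E. Paolini, V. M. Tortorelli, Locally isoperimetric partitions, Trans. Amer. Math. Soc. 378 (2025).

\bibitem{st} V. N. Sudakov, B. S. Tsirel'son, Extremal properties of half-spaces for spherically invariant measures, J. Soviet Math. 9 (1978), 9--18.

\bibitem{ta} J. E. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, Ann. of Math. 103 (1976), 489--539.

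\bibitem{vi} R. A. Vitale, Some comparisons for Gaussian processes, Proc. Amer. Math. Soc. 128 (2000), 3043--3046.

\bibitem{wa} Z. Wang, Noncritical multi-bubbles and hyperbolic double bubbles, arXiv:2611.00252.

\bibitem{su} \emph{Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue}, preprint, arXiv:2612.10723.

\bibitem{lg} \emph{L\'evy--Gromov isoperimetric inequalities for clusters}, preprint, arXiv:2612.38858.

\end{thebibliography}

\end{document}
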